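\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{\tilde{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{{}^t\!A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Optimal separation from multiple measurements]{Optimal signal separation from multiple measurements by disjoint sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a signal $f$ from $N$ noisy sums $h_i=f+g_i$, when $f$ is $k$-sparse in a dictionary $A_f$ and the $g_i$'s are expanded in an orthonormal set $A_g$. Alberti and Ammari gave sufficient conditions for $\ell^0$ minimization to solve this problem. We attach to the family of the $g_i$'s an integer $\sigma$, its effective sparsity, and determine the best possible worst-case error up to the factor $2\sqrt{10}$, for every pair of dictionaries, every $N\ge2$ and every noise level. In particular, stable separation is possible if and only if no nonzero vector is both $2k$-sparse in $A_f$ and $\sigma$-sparse in $A_g$. The same method gives the error bound of Alberti and Ammari under a strictly weaker hypothesis.

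We then reduce the problem to the case of one measurement, with no loss in $k$ or $\sigma$. This yields an algorithm based on convex programming which works up to the exact coherence threshold, and explicit guarantees for the Haar wavelets and sinusoids used in hybrid imaging.
\end{abstract}
\maketitle

\section{Introduction}

In many hybrid imaging modalities, the quantity measured inside the body is a tissue parameter multiplied by the solution of a PDE. In photoacoustic tomography, for instance, the optical absorption is multiplied by the light intensity. A change of illumination modifies the second factor and leaves the first one fixed. After taking logarithms, one has to find $f$ from
\[
h_i=f+g_i,\qquad i=1,\dots,N.
\]

For $N=1$ this is the subject of morphological component analysis \cite{SED}, which was applied to photoacoustics in \cite{RRN}. The two components are assumed to be sparse in two dictionaries $A_f$ and $A_g$, and recovery guarantees follow from uncertainty principles \cite{DS,DH,EB,KDB,SKPB,SB}. The case $N>1$ was studied by Alberti and Ammari \cite{AA}. Their main theorem states that $\ell^0$ minimization is stable under three assumptions: the nonzero coefficients of different $g_i$'s are separated, the noise is small compared with this separation, and a counting inequality involving the union of the supports holds. They point out that the last condition cannot be checked numerically, and they leave open a guarantee for a convex method.

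In this work we replace these sufficient conditions by a sharp one. To each atom of $A_g$ we assign a \emph{margin}: the number of measurements that do not use the atom, minus the largest number of measurements that use it with nearly the same coefficient. The \emph{effective sparsity} $\sigma$ is the largest size of a set of atoms whose total margin is not positive. It can be computed by sorting. We prove the following results.
\begin{itemize}
\item For arbitrary $A_f$, we determine the optimal worst-case error in terms of the sparsity $k$ of $f$ and of $\sigma$, up to an absolute constant (Theorem~\ref{thm:main}). This gives a necessary and sufficient condition for stable separation by any method.
\item The error bound of \cite{AA} holds, for a modified functional, under a strictly weaker hypothesis (Theorem~\ref{thm:AA}). No separation of the coefficients is required. When they are separated, the union of the supports is replaced by their intersection.
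\item Every algorithm for one measurement with errors and erasures gives an algorithm for $N$ measurements, with the same $k$ and $\sigma$ (Theorem~\ref{thm:reduction}). As a result, convex programming achieves stable separation whenever
\[
(2k-1)M_f+2k\sigma M^2<1,
\]
where $M_f$ is the coherence of $A_f$ and $M$ is the mutual coherence (Corollary~\ref{cor:convex}). No method admits a better condition in terms of these parameters.
\end{itemize}

Several related ideas appear in the literature. The model with a common component and sparse innovations is used in distributed compressive sensing \cite{BDWSB,DWBSB}, where the question is the number of random projections needed. In multitask learning, the common component is estimated by coordinatewise trimmed means \cite{XB} or medians \cite{HXL}; see also \cite{LL}. Those works concern random noise and do not involve a second dictionary. For one scalar unknown, positivity of the margin is the plurality rule of Guo, Kang, Cai and Small \cite{GKCS}. Here margins may be negative, and they are traded against the sparsity of $f$. The search over reliability levels in Section~\ref{sec:impl} adapts Forney's generalized minimum distance decoding \cite{Fo} to real, noisy data. The lower bound uses the two-point argument of optimal recovery \cite{MR}.

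The paper is organized as follows. Section~\ref{sec:sparse} fixes the setting and recalls the theorem of \cite{AA}. The effective sparsity is introduced in Section~\ref{sec:eff}, where the main result is proved. Section~\ref{sec:impl} deals with the convex implementation, and Section~\ref{sec:appl} with the dictionaries used in hybrid imaging. Section~\ref{sec:concl} lists what remains open. The uncertainty principles are proved in Appendix~\ref{sec:app}.

\section{Sparse representations and morphological component analysis}\label{sec:sparse}

\subsection{The setting}

Let $A_f\in\R^{n\times m_f}$ be a matrix whose columns, or atoms, have unit norm. Let $A_g\in\R^{n\times m_g}$ have orthonormal columns, and set $P^\perp=I-A_g\,\tA_g$. We write $\norm{y}_0=\#\supp y$ and $a_\pm=\max\{\pm a,0\}$. The vector $y_W$ equals $y$ on $W$ and vanishes elsewhere. The data are
\begin{equation}\label{eq:model}
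h_i=A_f\y_f+A_g\y_g^i+e_i,\qquad \norm{e_i}_2\le\eps,\qquad i=1,\dots,N,
\end{equation}
where $\eps>0$ is known.

This covers the setting of \cite{AA}, in which $h_i=\tilde f+\tilde g_i+n_i$ with
\[
\norm{n_i}_2\le\eta,\qquad\norm{A_f\y_f-\tilde f}_2\le\rho_f,\qquad\norm{A_g\y_g^i-\tilde g_i}_2\le\rho_g,
\]
and $\eps=\rho_f+\rho_g+\eta$. If $\norm{A_f(y_f-\y_f)}_2\le K\eps$, then $A_fy_f$ and $h_i-A_fy_f$ are within $(K+1)\eps$ of $\tilde f$ and $\tilde g_i$, respectively. It is therefore enough to estimate $A_f\y_f$.

\subsection{Complete sets of measurements}

Set
\[
z(\alpha)=\#\{i:\y_g^i(\alpha)=0\},\qquad U=\bigcup_{i=1}^N\supp\y_g^i,\qquad S_q=\{\alpha:|(\tA_gA_fq)(\alpha)|\ge1\}.
\]
Given $\beta,D>0$, the assumptions of \cite{AA} are the following.
\begin{description}
\item[CS1] For every $\alpha$, nonzero coefficients $\y_g^i(\alpha)$ with different indices $i$ differ by more than $\beta$.
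\item[CS2] Whenever $\norm{A_fq}_2>D$ and $\norm{P^\perp A_fq}_2\le2/3$, we have
\[
\#(\supp q\setminus\supp\y_f)+\sum_{\alpha\in S_q}z(\alpha)>\norm{\y_f}_0+\#U.
\]
\end{description}
Under these assumptions, \cite[Theorem 1]{AA} states that if $\eps\le\beta/3$, then every minimizer of $\norm{y_f}_0+\sum_i\norm{y_g^i}_0$ subject to $\norm{A_fy_f+A_gy_g^i-h_i}_2\le\eps$ recovers $\tilde f$ within $(3D+1)\eps$ and $\tilde g_i$ within $(3D+2)\eps$.

\begin{rem}\label{rem:four}
The condition $\eps\le\beta/3$ has to be read as $\eps\le\beta/4$, because two coefficients that a feasible point sets to zero may be $4\eps$ apart. With this change the proof in \cite{AA} is valid, and we always refer to this version.

To see that a change is needed, take $n=1$, $A_f=A_g=1$, $\rho_f=\rho_g=D=1$, $\eta=3$ and $\beta=15$. Let $\tilde f=\y_f=0$, $(\tilde g_i)_i=(\y_g^i)_i=(100,116,0)$ and $(h_i)_i=(103,113,0)$. Then CS1 and CS2 hold and $\eps=5$. However, $y_f=108$, $(y_g^i)_i=(0,0,-108)$ is a minimizer.
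\end{rem}

\section{Effective sparsity for morphological component analysis}\label{sec:eff}

\subsection{Introduction and main assumptions}

Each measurement provides a candidate for the coefficient of $A_f\y_f$ along the atom $\alpha$ of $A_g$. Up to noise, $z(\alpha)$ of these candidates are correct. What matters is by how much they outnumber the largest group of wrong candidates that agree with each other.

\begin{defn}\label{def:margin}
Let $\nu(\alpha)$ be the largest number of indices $i$ for which the coefficients $\y_g^i(\alpha)$ are nonzero and lie in a common closed interval of length $4\eps$. The \emph{margin} of $\alpha$ is
\[
\delta(\alpha)=z(\alpha)-\nu(\alpha).
\]
For $\gamma\in\{1,\dots,N\}$ set $\delta_\gamma=(\delta-\gamma+1)_+-\delta_-$. The \emph{effective sparsity at level $\gamma$} is
\[
\sigma_\gamma=\max\Bigl\{\#W:\ W\subseteq\{1,\dots,m_g\},\ \sum_{\alpha\in W}\delta_\gamma(\alpha)\le0\Bigr\}.
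\]
\end{defn}

We have $\delta_1=\delta$, and $\sigma_\gamma=0$ exactly when all margins are at least $\gamma$. The level $\gamma=1$ governs uniqueness, while higher levels give better stability.

\begin{example}\label{exa:basic}
If $N=1$, then $\sigma_1=\min\{2\norm{\y_g^1}_0,m_g\}$. In general $\delta\ge2z-N$, so that $\sigma_1\le\frac2N\sum_i\norm{\y_g^i}_0$. The effective sparsity can be much smaller than this bound. If the supports are pairwise disjoint and $N\ge3$, then $\sigma_{N-2}=0$.

For comparison, suppose that $A_f$ and $A_g$ share an atom. Testing CS2 with a large multiple of this atom gives $N\ge\#U$. Thus, for disjoint supports of size at least two, CS2 fails for every $N$ and $D$.
\end{example}

\begin{example}
If CS1 holds with $\beta\ge4\eps$, then $\delta\ge z-1$. A set $W$ with nonpositive total margin satisfies $\#W\le\sum_W(1-\delta)\le\sum_W(2-z)$, whence
\[
\sigma_1\le\#\{\alpha:z(\alpha)=1\}+2\,\#\{\alpha:z(\alpha)=0\}.
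\]
Suppose moreover that each atom belongs to each support independently with probability $p<1$, and that $N\ge2$. Then the expectation of $\sigma_1$ is at most $m_gNp^{N-1}$. For fixed $p$, a number of measurements of order $\log m_g$ gives $\sigma_1=0$ with high probability.
\end{example}

From now on we fix integers $k\ge1$, $\sigma\ge0$ and $1\le\gamma\le N$. We call a decomposition \eqref{eq:model} \emph{admissible} if
\[
\norm{\y_f}_0\le k\qquad\text{and}\qquad\sigma_\gamma\le\sigma.
\]

\subsection{Uncertainty principles}

The influence of the $N$ noise vectors is described by the norm
\[
\norm{x}_{(\gamma)}=\max\Bigl\{\norm{\tA_gx}_\infty,\ \norm{P^\perp x}_2,\ \tfrac12\sqrt{\gamma/N}\,\norm{x}_2\Bigr\},\qquad x\in\R^n.
\]
The dictionaries enter through the constant
\[
\Theta_\gamma=\sup\bigl\{\norm{A_fq}_2:\ \norm{q}_0\le2k,\ \norm{v}_0\le\sigma,\ \norm{A_fq-A_gv}_{(\gamma)}\le1\bigr\}.
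\]
Let $\Theta$ be defined in the same way, with $\norm{\cdot}_2$ in place of $\norm{\cdot}_{(\gamma)}$. Comparing the two norms gives
\[
\Theta\le\Theta_\gamma\le2\sqrt{N/\gamma}\;\Theta.
\]
If $\sigma=0$, then $\Theta=1$ for all dictionaries.

Let $M_f\ge0$ bound the absolute inner products between distinct atoms of $A_f$, and let $M>0$ bound those between atoms of $A_f$ and atoms of $A_g$. Set
\[
\kappa=(2k-1)M_f+2k\sigma M^2.
\]
The next result is proved in Appendix~\ref{sub:app1}. Its second part is a quantitative form of the uncertainty relations of \cite{DS,EB,KDB,SKPB}.

\begin{prop}\label{prop:UP}
The following properties hold.
\begin{enumerate}
\item The constant $\Theta$ is finite if and only if
\begin{equation}\label{eq:UP}
A_fq=A_gv,\quad\norm{q}_0\le2k,\quad\norm{v}_0\le\sigma\quad\Longrightarrow\quad v=0.
\end{equation}
\item If $\kappa<1$, then $\Theta\le(1-\kappa)^{-1/2}$.
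\item For all $k,\sigma\ge1$, $M_f\ge0$ and $M>0$ with $\kappa\ge1$, there exist dictionaries with these coherence bounds for which \eqref{eq:UP} fails.
\end{enumerate}
\end{prop}

\subsection{Main result}

We first build a functional from the data. Set $b_i=\tA_gh_i$. For $I\subseteq\{1,\dots,N\}$, let $\omega_\alpha(I)$ be the largest number of indices $i\in I$ for which the values $b_i(\alpha)$ lie in a common closed interval of length $2\eps$. The function
\[
G_\alpha(t)=\omega_\alpha(\{i:b_i(\alpha)\le t\})-\omega_\alpha(\{i:b_i(\alpha)>t\}),\qquad t\in\R,
\]
compares the largest cluster to the left of $t$ with the largest cluster to its right. It is a nondecreasing, right-continuous step function, and we denote its left limit by $G_\alpha(t-)$. With $r=\lceil\gamma/4\rceil-1$, define
\[
\varphi_\alpha(t)=\max\{G_\alpha(t-)-2r,\ -G_\alpha(t)-2r,\ 0\},\qquad\Phi(u)=\sum_{\alpha=1}^{m_g}\varphi_\alpha(u(\alpha)).
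\]
Each $\varphi_\alpha$ takes values in $\{0,\dots,N\}$. The variable $u\in\R^{m_g}$ stands for $\tA_gA_fy_f$, and it is tied to $y_f$ by the residual
\[
\res(y_f,u)=A_fy_f-A_gu-h^\perp,\qquad h^\perp=\frac1N\sum_{i=1}^NP^\perp h_i.
\]
The reconstruction method is
\begin{equation}\label{eq:min}
\min_{y_f,\,u}\ \Phi(u)\quad\text{subject to}\quad\norm{y_f}_0\le k,\quad\norm{\res(y_f,u)}_{(\gamma)}\le\eps.
\end{equation}
It does not require the knowledge of $\sigma$. Our main result states that no method does better, apart from an absolute factor.

\begin{thm}\label{thm:main}
Let $A_f$ have unit atoms, let $A_g$ be an orthonormal set, and take $\eps>0$.
\begin{enumerate}
\item For every admissible decomposition, problem \eqref{eq:min} has a minimizer, and every minimizer satisfies
\[
\norm{A_fy_f-A_f\y_f}_2\le2\,\Theta_\gamma\,\eps.
\]
\item If $N\ge2$, then every map $F\colon(\R^n)^N\to\R^n$ satisfies
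\[
\sup\,\norm{F(h_1,\dots,h_N)-A_f\y_f}_2\ge\frac{\Theta_\gamma\,\eps}{\sqrt{10}},
\]
where the supremum is taken over all admissible decompositions.
\end{enumerate}
In particular, for $N\ge2$ the admissible decompositions can be separated with bounded error if and only if \eqref{eq:UP} holds.
\end{thm}

Theorem~\ref{thm:main} is uniform over all supports, whereas CS2 depends on their position. The penalized form of \eqref{eq:min} gives a result of the latter type, which does not use $k$.

\begin{thm}\label{thm:AA}
Let \eqref{eq:model} hold, and take $\gamma=1$ and $D>0$. Assume that
\begin{equation}\label{eq:weak}
\#(\supp q\setminus\supp\y_f)+\sum_{\alpha\in S_q}\delta(\alpha)_+>\norm{\y_f}_0+\sum_{\alpha=1}^{m_g}\delta(\alpha)_-
\end{equation}
whenever $\norm{A_fq}_2>D$ and $\norm{P^\perp A_fq}_2\le2/3$. Then every minimizer of $\norm{y_f}_0+\Phi(u)$ subject to $\norm{\res(y_f,u)}_{(1)}\le\eps$ satisfies
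\[
\norm{A_fy_f-A_f\y_f}_2\le3D\eps.
\]
Moreover, CS1 with $\beta\ge4\eps$ and CS2 imply \eqref{eq:weak}, with the same $D$.
\end{thm}

Thus $\tilde f$ and the $\tilde g_i$'s are recovered within $(3D+1)\eps$. Under CS1, the last sum in \eqref{eq:weak} equals $\#\bigcap_i\supp\y_g^i$. The hypothesis is strictly weaker than that of \cite{AA}: it holds for $\y_f=0$ and $N\ge3$ disjoint supports, a case in which CS2 can fail by Example~\ref{exa:basic}.

The proofs rest on two lemmas. Set $c=\tA_gA_f\y_f$, so that
\[
b_i=c+\y_g^i+\tA_ge_i.
\]
Let $\rho(\alpha)$ be the $(r+1)$-th largest of the $N$ numbers $|(\tA_ge_i)(\alpha)|$, and put
\[
J_\alpha=[c(\alpha)-\rho(\alpha),\,c(\alpha)+\rho(\alpha)],\qquad\bar e=\frac1N\sum_{i=1}^Ne_i,\qquad R=2\sqrt{N/\gamma}\;\eps.
\]
Since $\gamma/4\le r+1\le N$, we have
\begin{equation}\label{eq:rho}
\norm{\rho}_\infty\le\eps,\qquad\norm{\rho}_2^2+\norm{P^\perp\bar e}_2^2\le\frac1{r+1}\sum_{i=1}^N\bigl(\norm{\tA_ge_i}_2^2+\norm{P^\perp e_i}_2^2\bigr)\le R^2.
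\end{equation}

\begin{lem}\label{lem:atom}
For every $\alpha$ we have
\[
\varphi_\alpha(t)\ge\delta_\gamma(\alpha)_+\quad\text{for }t\notin J_\alpha,\qquad\min_{t\in J_\alpha}\varphi_\alpha(t)\le\delta_\gamma(\alpha)_-.
\]
\end{lem}

\begin{proof}
We omit $\alpha$. Among the $z$ indices with $\y_g^i=0$, at most $r$ have $b_i\notin J$. Since $J$ has length at most $2\eps$, we get $\omega(\{i:b_i\le c+\rho\})\ge z-r$.

If some values $b_i$ lie in an interval of length $2\eps$, the corresponding $\y_g^i$ lie in an interval of length $4\eps$, and so at most $\nu$ of them are nonzero. Hence $\omega(\{i:b_i>c+\rho\})\le\nu+r$. The same argument applies at the left endpoint of $J$, and therefore
\begin{equation}\label{eq:G}
G(c+\rho)\ge\delta-2r,\qquad G((c-\rho)-)\le-\delta+2r.
\end{equation}
Since $G$ is nondecreasing, $\varphi(t)\ge(\delta-4r)_+$ for $t\notin J$. As $4r\le\gamma-1$, this proves the first claim.

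Now let $t$ be the smallest point of $J$ with $G(t)\ge-\delta_--2r$. It exists by \eqref{eq:G} and right continuity. If $t>c-\rho$, then $G(t-)\le0$ by minimality. If $t=c-\rho$, then $G(t-)\le\delta_-+2r$ by \eqref{eq:G}. In both cases $\varphi(t)\le\delta_-=(\delta_\gamma)_-$.
\end{proof}

\begin{lem}\label{lem:compare}
There exists $u^*$ with $\norm{\res(\y_f,u^*)}_{(\gamma)}\le\eps$ and with the following property. For every $(y_f,u)$ there is $v\in\R^{m_g}$ such that
\begin{gather}
\Phi(u)-\Phi(u^*)\ge\sum_{\alpha\in\supp v}\delta_\gamma(\alpha),\label{eq:comp1}\\
\norm{A_f(y_f-\y_f)-A_gv-\res(y_f,u)}_{(\gamma)}\le\eps.\label{eq:comp2}
\end{gather}
\end{lem}

\begin{proof}
We have $\res(\y_f,u')=A_g(c-u')-P^\perp\bar e$ for every $u'$. Thus, by \eqref{eq:rho},
\begin{equation}\label{eq:box}
\norm{\res(\y_f,u')}_{(\gamma)}\le\eps\qquad\text{for every }u'\in\prod_\alpha J_\alpha.
\end{equation}
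Let $u^*(\alpha)$ minimize $\varphi_\alpha$ on $J_\alpha$. Given $(y_f,u)$, let $u'$ be the projection of $u$ onto $\prod_\alpha J_\alpha$, and set $v=u-u'$.

If $v(\alpha)=0$, then $u(\alpha)\in J_\alpha$, and so $\varphi_\alpha(u(\alpha))-\varphi_\alpha(u^*(\alpha))\ge0$. Otherwise $u(\alpha)\notin J_\alpha$, and this difference is at least $\delta_\gamma(\alpha)$ by Lemma~\ref{lem:atom}. Summing over $\alpha$ gives \eqref{eq:comp1}. The vector in \eqref{eq:comp2} equals $-\res(\y_f,u')$, so that \eqref{eq:comp2} follows from \eqref{eq:box}.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} The pair $(\y_f,u^*)$ is feasible and $\Phi$ takes finitely many values, so a minimizer exists. Let $(y_f,u)$ be any minimizer, set $q=y_f-\y_f$, and let $v$ be given by Lemma~\ref{lem:compare}. Since $\Phi(u)\le\Phi(u^*)$, inequality \eqref{eq:comp1} yields $\sum_{\supp v}\delta_\gamma\le0$. Hence $\norm{v}_0\le\sigma_\gamma\le\sigma$. Moreover $\norm{q}_0\le2k$, and $\norm{A_fq-A_gv}_{(\gamma)}\le2\eps$ by \eqref{eq:comp2}. Therefore $\norm{A_fq}_2\le2\Theta_\gamma\eps$.

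\emph{Lower bound.} Set $\tau=2\eps/\sqrt{10}$. Take $q$ and $v$ with $\norm{q}_0\le2k$ and $\norm{v}_0\le\sigma$ such that $x=A_fq-A_gv$ satisfies $\norm{x}_{(\gamma)}\le\tau$. Write $q=y_f-\hat y_f$, where both vectors have at most $k$ nonzero entries. We shall complete $y_f$ and $\hat y_f$ to two admissible decompositions of the same data. On one of them the error of $F$ is at least $\norm{A_fq}_2/2$, and taking the supremum over $(q,v)$ gives the claim.

Set $W=\supp v$ and $w=\tA_gA_fq$. Outside $W$ we have $w=\tA_gx$, whence
\[
\max_{\alpha\notin W}w(\alpha)^2\le\tau^2,\qquad\sum_{\alpha\notin W}w(\alpha)^2\le\frac{4N\tau^2}{\gamma}.
\]
We spread these entries over the measurements. Start with $N$ loads equal to zero. For each $\alpha\notin W$ in turn, let $I_\alpha$ consist of $\min\{\gamma+1,N\}$ indices with the smallest current loads, and add $w(\alpha)^2$ to each of these loads. By induction, any two loads differ by at most $\tau^2$. The final average load is at most $4(\gamma+1)\tau^2/\gamma\le8\tau^2$. Setting $W_i=\{\alpha\notin W:i\in I_\alpha\}$, we obtain
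\begin{equation}\label{eq:load}
\norm{w_{W_i}}_2^2\le9\tau^2,\qquad i=1,\dots,N.
\end{equation}

Choose $\Lambda>4\eps+2\norm{w}_\infty$ and define
\[
\bigl(y_g^i(\alpha),\hat y_g^i(\alpha)\bigr)=
\begin{cases}
(0,0)&\text{if }\alpha\in W_i,\\
(0,w(\alpha))&\text{if }\alpha\in W\text{ and }i=1,\\
(-w(\alpha),0)&\text{if }\alpha\in W\text{ and }i=2,\\
(i\Lambda,\,i\Lambda+w(\alpha))&\text{otherwise.}
\end{cases}
\]
In both families $\nu\le1$. On $W$ we have $z\ge1$, and so $\delta_\gamma\ge0$. Outside $W$, either $z=\gamma+1$, or $z=N$ and $\nu=0$. In both cases $\delta\ge\gamma$, and so $\delta_\gamma\ge1$. Hence both families satisfy $\sigma_\gamma\le\#W\le\sigma$.

Finally, $\hat y_g^i-y_g^i=w-w_{W_i}$ and $A_fq=A_gw+P^\perp x$. Thus
\[
(A_fy_f+A_gy_g^i)-(A_f\hat y_f+A_g\hat y_g^i)=P^\perp x+A_gw_{W_i}.
\]
By \eqref{eq:load}, the norm of this vector is at most $\sqrt{10}\,\tau=2\eps$. It remains to let $h_i$ be the midpoint of the two signals. The last assertion of the theorem follows from Proposition~\ref{prop:UP}, part 1.
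\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AA}]
Let $(y_f,u)$ be a minimizer, let $v$ be given by Lemma~\ref{lem:compare}, and set $q=(y_f-\y_f)/(3\eps)$. Comparing with $(\y_f,u^*)$ and using \eqref{eq:comp1}, we find
\[
\#(\supp q\setminus\supp\y_f)+\sum_{\alpha\in\supp v}\delta(\alpha)\le\norm{y_f}_0+\Phi(u)-\Phi(u^*)\le\norm{\y_f}_0.
\]
By \eqref{eq:comp2} we have $\norm{P^\perp A_fq}_2\le2/3$ and $\norm{\tA_gA_fq-v/(3\eps)}_\infty\le2/3$. The second bound gives $S_q\subseteq\supp v$, so that $\sum_{\supp v}\delta\ge\sum_{S_q}\delta_+-\sum_\alpha\delta_-$. Hence \eqref{eq:weak} fails for this $q$, which forces $\norm{A_fq}_2\le D$.

Assume now CS1 with $\beta\ge4\eps$. Then $\nu$ is the indicator function of $U$. Since $\delta_-\le\nu$, for every $q$ we have
\[
\sum_{S_q}\delta_+-\sum_\alpha\delta_-=\sum_{S_q}(z-\nu)-\sum_{\alpha\notin S_q}\delta_-\ge\sum_{S_q}z-\#U.
\]
Thus CS2 implies \eqref{eq:weak}.
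\end{proof}

\section{Implementation by convex programming}\label{sec:impl}

\subsection{Reduction to a single measurement}

Problem \eqref{eq:min} is not convex. We now reduce the separation to a small number of problems with one measurement, in which a known set $E$ of atoms is erased.

\begin{defn}\label{def:solver}
A \emph{solver with constant $C$} receives $h\in\R^n$, $E\subseteq\{1,\dots,m_g\}$ and $\tau>0$, and returns $y$ with $\norm{y}_0\le k$. It must satisfy $\norm{A_f(y-\y)}_2\le C\tau$ whenever
\begin{equation}\label{eq:instance}
\norm{h-A_f\y-A_g\tilde x}_2\le\tau,\qquad\norm{\y}_0\le k,\qquad\#E+2\,\#(\supp\tilde x\setminus E)\le\sigma
\end{equation}
for some $\tilde x\in\R^{m_g}$.
\end{defn}

For $s=0,\dots,N$, let $K_\alpha^s=\{t:\varphi_\alpha(t)\le s\}$. Since $G_\alpha$ is nondecreasing and right-continuous, this is a closed interval, possibly unbounded. It contains the point $\hat c(\alpha)=\min\{t:G_\alpha(t)\ge0\}$. Recall that $R=2\sqrt{N/\gamma}\,\eps$. Given a solver, the algorithm consists of three steps.
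\begin{enumerate}
\item Compute the intervals $K_\alpha^s$ and the signal $\hat h=A_g\hat c+h^\perp$.
\item For each $s=0,\dots,N-1$, order the atoms by decreasing length of $K_\alpha^s$, and let $E_{s,j}$ consist of the first $j$ atoms. Call the solver on $(\hat h,E_{s,j},3R)$ for $0\le j\le\min\{\sigma,m_g\}$.
\item Among the outputs $y_f$, return one with the lowest score
\[
\min\{\Phi(u):\norm{\res(y_f,u)}_2\le(3C+1)R\},
\]
where the minimum of the empty set is $+\infty$.
\end{enumerate}

The score is the least value of $\sum_\alpha s_\alpha$ over all $s_\alpha\in\{0,\dots,N\}$ such that
\[
\sum_\alpha\dist\bigl((\tA_gA_fy_f)(\alpha),K_\alpha^{s_\alpha}\bigr)^2\le(3C+1)^2R^2-\norm{P^\perp A_fy_f-h^\perp}_2^2.
\]
To compute it, one goes through the atoms and stores the smallest partial sum on the left for each value of the partial sum of the $s_\alpha$'s. This takes $O(m_g^2N^2)$ operations.

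\begin{thm}\label{thm:reduction}
The algorithm uses at most $N(\sigma+1)$ calls to the solver and polynomially many other operations. For every admissible decomposition, its output satisfies
\[
\norm{A_fy_f-A_f\y_f}_2\le(6C+4)\,\Theta\,\sqrt{N/\gamma}\;\eps.
\]
\end{thm}

The main point is that one of the calls satisfies the requirements of Definition~\ref{def:solver}.

\begin{lem}\label{lem:level}
For every admissible decomposition, one of the triples $(\hat h,E_{s,j},3R)$ in step (2) satisfies \eqref{eq:instance} with $\y=\y_f$.
\end{lem}

\begin{proof}
We have $\hat h=A_f\y_f+A_g(\hat c-c)+P^\perp\bar e$. If $m_g\le\sigma$, we erase all the atoms and take $\tilde x=\hat c-c$. Assume now $m_g>\sigma$.

\emph{Choice of $s$.} This step follows \cite{Fo}. Let $W$ consist of $\sigma+1$ atoms with the smallest values of $\delta_\gamma$. Since $\sigma_\gamma\le\sigma$, we have
\[
0<\sum_{\alpha\in W}\delta_\gamma(\alpha)=\sum_{s=0}^{N-1}\Bigl(\#\{\alpha\in W:\delta_\gamma(\alpha)>s\}-\#\{\alpha\in W:\delta_\gamma(\alpha)<-s\}\Bigr).
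\]
Fix $s$ for which the summand is positive, and set
\[
B_1=\{\alpha:\delta_\gamma(\alpha)\le s\},\qquad B_2=\{\alpha:\delta_\gamma(\alpha)<-s\},\qquad B=B_1\setminus B_2.
\]
Some atom of $W$ lies outside $B_1$, so that $B_1\subseteq W$ by the choice of $W$. The positivity of the summand then reads
\begin{equation}\label{eq:budget}
\#B+2\,\#B_2=\#B_1+\#B_2\le\sigma.
\end{equation}
Let $\ell(\alpha)$ be the length of $K_\alpha^s$. By Lemma~\ref{lem:atom}, $K_\alpha^s\subseteq J_\alpha$ for $\alpha\notin B_1$, and $K_\alpha^s$ meets $J_\alpha$ for $\alpha\in B$. Therefore
\begin{equation}\label{eq:chat}
\begin{aligned}
&|\hat c-c|\le\rho\quad\text{and}\quad\ell\le2\rho&&\text{outside }B_1,\\
&|\hat c-c|\le\rho+\ell&&\text{on }B.
\end{aligned}
\end{equation}

\emph{Choice of $j$.} The integer $\#(E_{s,j}\setminus B_1)-\#(B\setminus E_{s,j})$ is nonpositive for $j=0$ and nonnegative for $j=m_g$. It increases by at most one at each step. Hence it vanishes for some set $E=E_{s,j}$. For this set $\#E=\#B+\#(E\cap B_2)$, and \eqref{eq:budget} gives
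\[
\#E+2\,\#(B_2\setminus E)\le\sigma.
\]
In particular $j\le\sigma$, and $\tilde x=(\hat c-c)_{E\cup B_2}$ satisfies the counting condition in \eqref{eq:instance}.

The sets $B\setminus E$ and $E\setminus B_1$ have the same size, and the intervals indexed by the first are not longer than those indexed by the second. By \eqref{eq:chat} and \eqref{eq:rho},
\[
\norm{\ell_{B\setminus E}}_2\le\norm{\ell_{E\setminus B_1}}_2\le2\norm{\rho}_2\le2R.
\]
Using \eqref{eq:chat} once more, we conclude that
\[
\norm{\hat h-A_f\y_f-A_g\tilde x}_2\le\bigl(\norm{\rho}_2^2+\norm{P^\perp\bar e}_2^2\bigr)^{1/2}+\norm{\ell_{B\setminus E}}_2\le3R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Only the error bound needs a proof. Note that $\norm{x}_{(\gamma)}\le\eps$ implies $\norm{x}_2\le R$. By Lemma~\ref{lem:level}, some output $y$ of step (2) satisfies $\norm{A_f(y-\y_f)}_2\le3CR$. Then $\norm{\res(y,u^*)}_2\le(3C+1)R$, and so the score of $y$ is at most $\Phi(u^*)$.

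Consequently, for the returned vector $y_f$ there is $u$ with $\Phi(u)\le\Phi(u^*)$ and $\norm{\res(y_f,u)}_2\le(3C+1)R$. Lemma~\ref{lem:compare} gives $v$ with $\norm{v}_0\le\sigma$ and
\[
\norm{A_f(y_f-\y_f)-A_gv}_2\le(3C+2)R.
\]
The bound follows from the definition of $\Theta$.
\end{proof}

\subsection{Weighted Basis Pursuit}

For incoherent dictionaries, a solver is provided by the second-order cone program
\begin{equation}\label{eq:BP}
\min_{y,\,x}\ \frac{1+M_f}{2kM}\norm{y}_1+\norm{x_{E^c}}_1\quad\text{subject to}\quad\norm{A_fy+A_gx-h}_2\le\tau.
\end{equation}
We return the vector $\hat y$ obtained by keeping $k$ entries of $y$ of largest modulus, or $\hat y=0$ if the program is infeasible. The analysis uses standard coherence arguments, as in \cite{SKPB,SB}. The weight in \eqref{eq:BP} is chosen so as to cover the whole range $\kappa<1$.

\begin{prop}\label{prop:BP}
If $\kappa<1$, this is a solver with constant $C=96/(1-\kappa)$.
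\end{prop}

\begin{proof}
Let \eqref{eq:instance} hold and let $(y,x)$ be a minimizer. Set $T=\supp\y$, $S=\supp\tilde x\setminus E$, and
\[
q=y-\y,\qquad v=\tilde x-x,\qquad\xi=A_fq-A_gv.
\]
Then $\norm{\xi}_2\le2\tau$. Comparing with $(\y,\tilde x)$ and using the triangle inequality gives
\[
\frac{1+M_f}{2kM}\bigl(\norm{q}_1-2\norm{q_T}_1\bigr)+\norm{v}_1\le\norm{v_E}_1+2\norm{v_S}_1.
\]
Since $v=\tA_gA_fq-\tA_g\xi$ and $\#E+2\,\#S\le\sigma$, the right-hand side is at most $\sigma M\norm{q}_1+\sqrt{2\sigma}\norm{\xi}_2$. We multiply by $2kM$ and use $2k\sigma M^2\le1$ to obtain
\begin{equation}\label{eq:cone}
(1+M_f)\bigl(\norm{q}_1-2\norm{q_T}_1\bigr)+2kM\norm{v}_1\le2k\sigma M^2\norm{q}_1+2\sqrt k\norm{\xi}_2.
\end{equation}
Taking the inner product of $A_fq=A_gv+\xi$ with the $j$-th atom of $A_f$ gives
\begin{equation}\label{eq:point}
(1+M_f)|q(j)|\le M_f\norm{q}_1+M\norm{v}_1+|(\tA_f\xi)(j)|.
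\end{equation}
By Gershgorin's theorem, a matrix made of at most $2k$ atoms of $A_f$ has norm at most $\sqrt2$. Summing \eqref{eq:point} over $T$ therefore yields
\[
(1+M_f)\norm{q_T}_1\le kM_f\norm{q}_1+kM\norm{v}_1+\sqrt{2k}\norm{\xi}_2.
\]
When this is inserted into \eqref{eq:cone}, the terms containing $\norm{v}_1$ cancel, and we get
\[
(1-\kappa)\norm{q}_1\le(2+2\sqrt2)\sqrt k\norm{\xi}_2\le5\sqrt k\norm{\xi}_2.
\]

Next, \eqref{eq:cone} and $\norm{q_T}_1\le\norm{q}_1$ give $kM\norm{v}_1\le\norm{q}_1+\sqrt k\norm{\xi}_2$, because $M_f+2k\sigma M^2\le1$. Since $M_f\le1/k$, it follows that
\[
M_f\norm{q}_1+M\norm{v}_1\le\frac{11\norm{\xi}_2}{\sqrt k\,(1-\kappa)}.
\]
The set $V=T\cup\supp\hat y$ has at most $2k$ elements, so that \eqref{eq:point} gives $\norm{q_V}_2\le12\sqrt2\norm{\xi}_2/(1-\kappa)$. As $\hat y$ is a best $k$-term approximation of $y_V$, we have $\norm{\hat y-\y}_2\le2\norm{q_V}_2$. Hence
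\[
\norm{A_f(\hat y-\y)}_2\le2\sqrt2\norm{q_V}_2\le\frac{96\,\tau}{1-\kappa}.\qedhere
\]
\end{proof}

Combining Theorem~\ref{thm:reduction} with Propositions~\ref{prop:UP} and~\ref{prop:BP} gives the following result.

\begin{cor}\label{cor:convex}
Assume that $\kappa=(2k-1)M_f+2k\sigma M^2<1$. By solving at most $N(\sigma+1)$ programs \eqref{eq:BP}, the algorithm finds, for every admissible decomposition, a vector $y_f$ with
\[
\norm{A_fy_f-A_f\y_f}_2\le\frac{580}{(1-\kappa)^{3/2}}\sqrt{\frac N\gamma}\;\eps.
\]
\end{cor}

\begin{rem}
Let $N\ge2$. If $\sigma\ge1$ and $\kappa\ge1$, then by Proposition~\ref{prop:UP}, part 3, and Theorem~\ref{thm:main} there are dictionaries for which every method has unbounded error. Hence the condition $\kappa<1$ is sharp.

The factor $\sqrt{N/\gamma}$ is also needed. If $A_g$ is a basis, choosing $v=0$ and $\norm{q}_0=1$ shows that $\Theta_\gamma\ge\min\{1/M,\,2\sqrt{N/\gamma}\}$.
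\end{rem}

\section{Applications to hybrid inverse problems}\label{sec:appl}

\subsection{Haar wavelets and sinusoids}

Consider images with $n=d\times d$ pixels, where $d=2^J$. As in \cite{AA}, we describe the tissue parameter by Haar wavelets and the fields by low frequencies. Let $A_g$ consist of the normalized non-constant products $\zeta_1\otimes\zeta_2$, where each factor is $\cos(2\pi l\,\cdot/d)$ with $0\le l\le L$ or $\sin(2\pi l\,\cdot/d)$ with $1\le l\le L$. We assume $1\le L<d/4$.

The mutual coherence of these dictionaries is of order one, and the stability constant in \cite{AA} is obtained by compactness. We avoid both difficulties by using only the finest scale. Let $H$ map an image to its $3n/4$ Haar coefficients at that scale. Then $\norm{H\tilde f}_0$ is at most three times the number of dyadic $2\times2$ blocks on which $\tilde f$ is not constant. The following fact is proved in Appendix~\ref{sub:app2}.

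\begin{prop}\label{prop:Haar}
We have $HA_g=A_g'\Sigma$, where $A_g'$ has orthonormal columns with entries of modulus at most $4/d$, and $\Sigma$ is diagonal with diagonal entries at least $2/d$.
\end{prop}

\begin{cor}\label{cor:Haar}
Let $h_i=\tilde f+A_g\y_g^i+e_i$, with $\norm{e_i}_2\le\eps$ and $\norm{H\tilde f}_0\le k$. Assume that $\sigma_\gamma\le\sigma$ when the margins are computed with intervals of length $2d\eps$, and that $\kappa:=32k\sigma/n<1$. By solving at most $N(\sigma+1)$ convex programs, one finds $f$ with
\[
\norm{f-\tilde f}_2\le\frac{580\,d}{(1-\kappa)^{3/2}}\sqrt{\frac N\gamma}\;\eps.
\]
\end{cor}

\begin{proof}
The data $Hh_i=H\tilde f+A_g'\Sigma\y_g^i+He_i$ have the form \eqref{eq:model} with the dictionaries $I$ and $A_g'$, for which we can take $M_f=0$ and $M=4/d$. If some values $(\Sigma\y_g^i)(\alpha)$ lie in an interval of length $4\eps$, the corresponding $\y_g^i(\alpha)$ lie in an interval of length $2d\eps$. Hence this decomposition is admissible.

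Corollary~\ref{cor:convex} gives $y$ with $\norm{y-H\tilde f}_2\le K\eps$, where $K=580(1-\kappa)^{-3/2}\sqrt{N/\gamma}$. Set $y_g^1=\Sigma^{-1}\,\tA_g'(Hh_1-y)$ and $f=h_1-A_gy_g^1$. Then
\[
\norm{f-\tilde f}_2\le\norm{y_g^1-\y_g^1}_2+\eps\le\frac d2(K+1)\eps+\eps\le dK\eps.\qedhere
\]
\end{proof}

\begin{rem}
If $N\ge2$ and $\sigma\ge1$, the factor $d$ cannot be removed. Let $\chi$ be an atom with frequencies $(1,0)$. By \eqref{eq:Haar}, its projection onto $\ker H$ has norm $\cos(\pi/d)$ and lies at distance $\sin(\pi/d)$ from $\chi$. The construction in the proof of Theorem~\ref{thm:main}, with $\Lambda$ large, then shows that the worst-case error of every method is at least $\cot(\pi/d)\,\eps/\sqrt{10}$.
\end{rem}

\subsection{Quantitative photoacoustic tomography}

In the diffusive regime, the signals $\tilde g_i$ are the samples of $\log u_i$, where
\[
-\dv(a\nabla u_i)+\mu u_i=0\quad\text{in }\Omega.
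\]
It is asked in \cite{AA} whether suitable boundary values, for instance random ones, make these signals incoherent. We do not settle this question. We observe, however, that the strongest form of incoherence, $\sigma_\gamma=0$, cannot come from the boundary values alone.

Let $a$ be smooth and take $w\in C_c^\infty(\Omega)$. We use the invariance behind the non-uniqueness result of \cite{BR}. The functions $e^wu_i$ have the same boundary values as $u_i$, and they solve the above equation with the coefficients
\[
e^{-2w}a\qquad\text{and}\qquad e^{-2w}\mu-e^{-w}\dv(a\nabla e^{-w}).
\]
Suppose that both sampled families $(\log u_i)_i$ and $(\log u_i+w)_i$ are within $\eps$ of families with $\sigma_\gamma=0$. Take $A_f=I$, $k=n$ and $\sigma=0$. The data $\log u_i+w$ then have two admissible decompositions, whose common components are $w$ and $0$. Theorem~\ref{thm:main} gives $\norm{w}_2\le8\sqrt{N/\gamma}\,\eps$ for the samples of $w$. Thus, when $\sqrt{N/\gamma}\,\eps<\norm{w}_2/8$, no choice of boundary values gives $\sigma_\gamma=0$ for both media.

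\section{Conclusions}\label{sec:concl}

The effective sparsity plays, for $N$ measurements, the role that twice the sparsity plays for one measurement. It determines the optimal worst-case error up to an absolute factor, and the resulting coherence threshold is reached by convex programming.

Three questions remain open. First, our optimality statements concern the worst case over the admissible class, and random supports should allow larger values of $k\sigma$. Second, the bound for the convex algorithm grows like $(1-\kappa)^{-3/2}$ near the threshold, while that for \eqref{eq:min} grows like $(1-\kappa)^{-1/2}$. Third, we have no bound on the effective sparsity of families of solutions to a given PDE.

\appendix

\section{Uncertainty principles}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:UP}}\label{sub:app1}

\emph{Part 1.} If \eqref{eq:UP} fails, then $\Theta=\infty$ by scaling. Conversely, assume \eqref{eq:UP}. Let $X$ be spanned by at most $2k$ atoms of $A_f$, and let $Y$ be spanned by at most $\sigma$ atoms of $A_g$. Then $X\cap Y=\{0\}$, and so $\dist(\cdot,Y)$ is a norm on $X$, equivalent to $\norm{\cdot}_2$. Since there are finitely many such pairs, $\Theta$ is finite.

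\emph{Part 2.} Set $\theta=1-(2k-1)M_f\in(0,1]$. Take $\norm{q}_0\le2k$ and $\norm{v}_0\le\sigma$, and let $W=\supp v$. Gershgorin's theorem gives $\norm{A_fq}_2^2\ge\theta\norm{q}_2^2$. Hence
\[
\norm{(\tA_gA_fq)_W}_2^2\le\sigma M^2\norm{q}_1^2\le\frac{2k\sigma M^2}{\theta}\norm{A_fq}_2^2.
\]
It follows that
\[
\norm{A_fq-A_gv}_2^2\ge\norm{A_fq}_2^2-\norm{(\tA_gA_fq)_W}_2^2\ge\frac{1-\kappa}{\theta}\norm{A_fq}_2^2\ge(1-\kappa)\norm{A_fq}_2^2.
\]

\emph{Part 3.} Set $\theta=\min\{1,2k\sigma M^2\}$ and $m=(1-\theta)/(2k-1)$. Since $\kappa\ge1$, we have $0\le m\le M_f$. Consider the $2k\times2k$ matrix with unit diagonal and all other entries equal to $-m$. Its eigenvalues are $\theta$ and $1+m$, and so it is the Gram matrix of unit vectors $a_1,\dots,a_{2k}\in\R^{2k}$. The vector $x=(2k\theta)^{-1/2}\sum_ja_j$ has unit norm, and $(a_j,x)=\sqrt{\theta/(2k)}$ for every $j$.

In $\R^{2k}\oplus\R^{\sigma-1}$, let $A_f$ consist of the $a_j$'s. Let $A_g$ be an orthonormal basis of $\R x\oplus\R^{\sigma-1}$ in which all the coordinates of $x$ equal $\sigma^{-1/2}$. Every inner product between atoms of the two dictionaries equals $\sqrt{\theta/(2k\sigma)}\le M$. The vector $x$ violates \eqref{eq:UP}. \qed

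\subsection{Proof of Proposition~\ref{prop:Haar}}\label{sub:app2}

For $\zeta\in\R^d$ and $j=1,\dots,d/2$, set
\[
H_0\zeta(j)=\frac{\zeta(2j)+\zeta(2j-1)}{\sqrt2},\qquad H_1\zeta(j)=\frac{\zeta(2j)-\zeta(2j-1)}{\sqrt2}.
\]
Then $H=(H_0\otimes H_1,\,H_1\otimes H_0,\,H_1\otimes H_1)$, and the map $(H_0\otimes H_0,\,H)$ is orthogonal. For $\zeta(j)=\cos(\theta j+\psi)$ with $\theta=2\pi l/d$, we have
\begin{align*}
H_0\zeta(j)&=\sqrt2\cos(\theta/2)\cos\bigl(\theta(2j-\tfrac12)+\psi\bigr),\\
H_1\zeta(j)&=-\sqrt2\sin(\theta/2)\sin\bigl(\theta(2j-\tfrac12)+\psi\bigr).
\end{align*}
These are sinusoids of frequency $l<d/4$ on a grid of $d/2$ points, and so there is no aliasing. This has two consequences. First, $H_0$ maps the normalized one-dimensional sines and cosines to mutually orthogonal vectors of norm $\cos(\pi l/d)$. Second, $\norm{H_i\zeta}_\infty\le2d^{-1/2}\norm{H_i\zeta}_2$ for $i=0,1$.

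The atoms $\chi$ of $A_g$ are orthonormal, and their images under $H_0\otimes H_0$ are mutually orthogonal. Hence the vectors $H\chi$ are mutually orthogonal too. If $\chi$ has frequencies $(l_1,l_2)\ne(0,0)$, then
\begin{equation}\label{eq:Haar}
\norm{H\chi}_2^2=1-\cos^2(\pi l_1/d)\cos^2(\pi l_2/d)\ge\sin^2(\pi/d)\ge4/d^2.
\end{equation}
The second consequence above gives $\norm{H\chi}_\infty\le\frac4d\norm{H\chi}_2$. It remains to take the numbers $\norm{H\chi}_2$ as the diagonal of $\Sigma$, and the vectors $H\chi/\norm{H\chi}_2$ as the columns of $A_g'$. \qed

\begin{thebibliography}{99}

\bibitem{AA} G.~S. Alberti and H.~Ammari. Disjoint sparsity for signal separation and applications to hybrid inverse problems in medical imaging. \emph{Appl. Comput. Harmon. Anal.}, 42:319--349, 2017. Statements are quoted from arXiv:1502.04540, version dated August 2, 2015.

\bibitem{BR} G.~Bal and K.~Ren. Multi-source quantitative photoacoustic tomography in a diffusive regime. \emph{Inverse Problems}, 27:075003, 2011.

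\bibitem{BDWSB} D.~Baron, M.~F. Duarte, M.~B. Wakin, S.~Sarvotham, and R.~G. Baraniuk. Distributed compressive sensing. arXiv:0901.3403.

\bibitem{DH} D.~L. Donoho and X.~Huo. Uncertainty principles and ideal atomic decomposition. \emph{IEEE Trans. Inform. Theory}, 47:2845--2862, 2001.

\bibitem{DS} D.~L. Donoho and P.~B. Stark. Uncertainty principles and signal recovery. \emph{SIAM J. Appl. Math.}, 49:906--931, 1989.

\bibitem{DWBSB} M.~F. Duarte, M.~B. Wakin, D.~Baron, S.~Sarvotham, and R.~G. Baraniuk. Measurement bounds for sparse signal ensembles via graphical models. arXiv:1102.2677.

\bibitem{EB} M.~Elad and A.~M. Bruckstein. A generalized uncertainty principle and sparse representation in pairs of bases. \emph{IEEE Trans. Inform. Theory}, 48:2558--2567, 2002.

\bibitem{Fo} G.~D. Forney, Jr. Generalized minimum distance decoding. \emph{IEEE Trans. Inform. Theory}, 12:125--131, 1966.

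\bibitem{GKCS} Z.~Guo, H.~Kang, T.~T. Cai, and D.~S. Small. Confidence intervals for causal effects with invalid instruments using two-stage hard thresholding with voting. arXiv:1603.05224.

\bibitem{HXL} X.~Huang, K.~Xu, D.~Lee, H.~Hassani, H.~Bastani, and E.~Dobriban. Optimal multitask linear regression and contextual bandits under sparse heterogeneity. arXiv:2306.06291.

\bibitem{KDB} P.~Kuppinger, G.~Durisi, and H.~B\"olcskei. Uncertainty relations and sparse signal recovery for pairs of general signal sets. \emph{IEEE Trans. Inform. Theory}, 58:263--277, 2012.

\bibitem{LL} X.~Li and Z.~Li. Multitask regression with pairwise fusion. arXiv:2609.27280.

\bibitem{MR} C.~A. Micchelli and T.~J. Rivlin. A survey of optimal recovery. In \emph{Optimal Estimation in Approximation Theory}, pages 1--54. Plenum, 1977.

\bibitem{RRN} A.~Rosenthal, D.~Razansky, and V.~Ntziachristos. Quantitative optoacoustic signal extraction using sparse signal representation. \emph{IEEE Trans. Med. Imaging}, 28:1997--2006, 2009.

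\bibitem{SED} J.-L. Starck, M.~Elad, and D.~L. Donoho. Redundant multiscale transforms and their application for morphological component separation. \emph{Adv. Imaging Electron Phys.}, 132:287--348, 2004.

\bibitem{SB} C.~Studer and R.~G. Baraniuk. Stable restoration and separation of approximately sparse signals. arXiv:1107.0420.

\bibitem{SKPB} C.~Studer, P.~Kuppinger, G.~Pope, and H.~B\"olcskei. Recovery of sparsely corrupted signals. \emph{IEEE Trans. Inform. Theory}, 58:3115--3130, 2012.

\bibitem{XB} K.~Xu and H.~Bastani. Multitask learning and bandits via robust statistics. arXiv:2112.14233.

\end{thebibliography}

\end{document}
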